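# Rigid hyperquotient singularities and 4d $\mathcal N=2$ SCFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the rigid isolated rational Gorenstein three-fold singularities of the form $\{f=0\}/G$, where $f$ has an isolated critical point in $\mathbb C^4$ and the finite group $G$ acts freely away from the origin. They form twenty explicit infinite families. The group is always cyclic, a good $\mathbb C^*$ action always exists, and none of the singularities is toric or of the form $\mathbb C^3/G$. Nineteen of the families are governed by a mirror criterion: the Berglund–Hübsch transpose of $f$ must be compound Du Val.

## 1. Introduction

Type IIB string theory on $\mathbb R^{1,3}\times X$ is expected to give a 4d $\mathcal N=2$ SCFT when $X$ is an isolated rational Gorenstein three-fold singularity with a good $\mathbb C^*$ action. The Coulomb branch, including masses and couplings, is read from the mini-versal deformation of $X$ [XY]. The hypersurfaces and complete intersections of this kind are classified in [YY, C2], and all of them deform.

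Chen, Xie, Yau, Yau and Zuo [C3] asked about *rigid* singularities, those with $T^1_X=0$, and conjectured that they give theories without a Coulomb branch. They classified the isolated Gorenstein quotients $\mathbb C^3/G$, which are rigid by Schlessinger's theorem [Sc]. Cyclicity of $G$ was also proved in [KN], and higher dimensions are treated in [St]. The toric category contains no further rigid isolated Gorenstein three-folds [A].

The singularities of [C3] are those whose local universal cover is smooth. In this paper we allow the cover to be any isolated hypersurface singularity. Rigidity is then a strong condition, and we determine exactly when it holds. Together with [C3], this lists all rigid isolated rational Gorenstein three-fold singularities whose local universal cover has embedding dimension at most four. We assume neither that the group is abelian nor that there is a $\mathbb C^*$ action.

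Some quotients of hypersurfaces have been studied before. Davies [D, Appendix A] found an exceptional $\mathbb Z_4$ quotient of the conifold and observed that the smoothing of the conifold does not descend to it. It is the smallest member of our list. Orbifolds of Reid's pagoda appear in [CD], canonical singularities with a two-torus action in [BrH], and models of rank two and three, with computations of their deformations, in [W]. Related work on invertible polynomials is discussed in Section 4. I know of no earlier classification of the rigid members of this class.

## 2. Hyperquotient singularities and their deformations

Let $Y=\{f=0\}\subset(\mathbb C^4,0)$ be an isolated singular point, and let a finite group $G$ act freely on $Y\setminus0$. We call $X=Y/G$ a *hyperquotient singularity*. After linearizing the action we may assume
$$G\subset GL(V),\quad V=\mathbb C^4,\qquad f(gx)=\chi(g)f(x)$$
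for a character $\chi$. The link of $Y$ is simply connected [M]. So $G$ is the fundamental group of the link of $X$, and $X$ determines the pair $(Y,G)$.

We work in $\mathcal O=\mathbb C[[x_1,\dots,x_4]]$ and allow formal coordinate changes, which is harmless by Artin approximation. Let $J(f)$ be the Jacobian ideal and $M_f=\mathcal O/J(f)$. A superscript $\chi$ denotes the elements that transform like $f$. If $f$ is weighted homogeneous of weight $1$, with weights $q_i>0$, we put
$$\varepsilon=q_1+q_2+q_3+q_4-1.$$

We use the following known facts.

* **(F1)** $X$ is Gorenstein if and only if $\chi=\det$, because the generator $dx/df$ of $\omega_Y$ transforms by $\det/\chi$. In that case $X$ is rational if and only if $Y$ is. A rational $Y$ has multiplicity at most $3$. A weighted homogeneous $Y$ is rational if and only if $\varepsilon>0$ [R1, R3].
* **(F2)** For an isolated singularity of depth at least $3$, $T^1$ is the $H^1$ of the tangent sheaf on the punctured germ [Sc]. Hence $T^1_X=(T^1_Y)^G\cong(M_f/fM_f)^\chi$.
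* **(F3)** If $Y$ is rational, then $f^2\in J(f)$. This is the four-variable case of the bound in [JKSY].
* **(F4)** If $h$ has order at least $3$, has an isolated critical point, and lies in $J(h)$, then in suitable coordinates $h$ is weighted homogeneous with weights in $(0,\frac12)$ [Sa].
* **(F5)** A finite subgroup of $SL(3,\mathbb C)$ acting freely on $\mathbb C^3\setminus0$ is cyclic [KN, C3].
* **(F6)** A three-fold point is *compound Du Val* (cDV) if a general hyperplane section through it is Du Val. An isolated cDV point $\{F=0\}$ is terminal, hence rational [R2]. For every vector $c$ of positive integers, the $c$-weighted order of $F$ is then at most $c_1+\dots+c_4-2$ ([R3, (4.6)]; see also [EMY]).

From now on $\chi=\det$.

## 3. Classification of rigid hyperquotient singularities

By an *invertible polynomial* we mean $f_A=m_1+\dots+m_4$, where
$$m_i=x_i^{a_i}\quad\text{or}\quad m_i=x_i^{a_i}x_j\ \ (j\neq i),\qquad a_i\ge2.$$
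In the second case we draw an arrow $i\to j$, and we require that no two arrows have the same target. The rows of $A$ are the exponent vectors of the $m_i$. Such a polynomial is weighted homogeneous and has an isolated singularity [KS]. Its *transpose* $f_{A^T}$ [BH] is again invertible, and has the same $\varepsilon$, since $\sum q_i$ is the sum of the entries of $A^{-1}$. Put
$$G_A=\{g=\mathrm{diag}(g_1,\dots,g_4):\ m_i(g_1,\dots,g_4)=g_1g_2g_3g_4\ \text{ for all } i\}.$$

**Theorem 3.1.** *A hyperquotient singularity $X=\{f=0\}/G$ is rational, Gorenstein and rigid if and only if, in suitable coordinates, one of the following holds.*

*(0) $f=xy+z^p+w^q$ with $p,q\ge2$, and $G=\frac1{p+q}(a,\,p-a,\,1,\,-1)$, where $a$ and $p-a$ are coprime to $p+q$.*

*(1)–(19) $f=f_A$ appears in the table, with $k,l\ge2$, and $G=G_A$. This group is cyclic of order $n$.*

| | $f$ | conditions | $n$ |
|---|---|---|---|
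| 1 | $x^2+y^3+z^5+w^k$ | $(k,30)=1$ | $k+30$ |
| 2 | $x^2+y^3+z^5w+w^k$ | $k$ odd, $k\not\equiv1\bmod5$ | $k+24$ |
| 3 | $x^2+y^3+z^kw+w^3$ | $k\equiv5\bmod6$ | $3k+12$ |
| 4 | $x^2+y^5+z^3w+w^k$ | $k$ odd, $k\not\equiv1\bmod7$ | $k+20$ |
| 5 | $x^2+y^k+z^3w+w^3$ | $(k,6)=1$ | $k+18$ |
| 6 | $x^3+y^5+z^2w+w^k$ | $k$ even | $k+15$ |
| 7 | $x^3+y^k+z^2w+w^2$ | $(k,6)=1$ | $k+12$ |
| 8 | $x^2+y^kz+z^lw+w^2$ | $k$ odd, $(k-1,l)=1$ | $2k+4l-2$ |
| 9 | $x^2+y^3z+z^3w+w^k$ | $(k-1,15)=1$ | $k+14$ |
| 10 | $x^2+y^3z+z^kw+w^3$ | $k$ odd, $k\not\equiv4\bmod5$ | $3k+8$ |
| 11 | $x^2+y^3z+z^kw+w^4$ | $(k,6)=1$ | $2k+12$ |
| 12 | $x^k+y^2z+z^lw+w^2$ | $k$ odd, $(k+2,2l-1)=1$ | $k+4l$ |
| 13 | $x^3+y^2z+z^2w+w^k$ | $(k-1,10)=1$ | $k+9$ |
| 14 | $x^3+y^2z+z^kw+w^3$ | $k$ odd | $3k+6$ |
| 15 | $x^3+y^2z+z^kw+w^4$ | $k\not\equiv6\bmod7$ | $2k+9$ |
| 16 | $x^2+y^k+z^2w+zw^l$ | $k$ odd, $(k+2,l-1)=1$ | $k+4l-2$ |
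| 17 | $x^2+y^3+z^3w+zw^k$ | $(k-1,10)=1$ | $3k+7$ |
| 18 | $x^2+y^3+z^4w+zw^k$ | $(k-1,15)=1$ | $2k+13$ |
| 19 | $x^2+y^kz+z^lw+w^2y$ | $(l+2,2k-3)=1$ | $2k+2l+1$ |

Here $(\ ,\ )$ is the greatest common divisor. Different rows can overlap for small parameters. The table comes from the next criterion, which does not require a free action.

**Theorem 3.2.** *Let $f=f_A$ be invertible with $\varepsilon>0$, and let $G=G_A$. Then $M_f^\chi=0$ if and only if the transpose $f_{A^T}$ is cDV and $f$ has no two arrows without a common vertex.*

**Corollary 3.3.** *A rigid rational Gorenstein hyperquotient singularity has a good $\mathbb C^*$ action and cyclic local fundamental group. Each of the twenty families contains infinitely many isomorphism classes, and none of them is a quotient singularity or toric.*

We fix some notation.

1. $\mathbf 1=(1,1,1,1)$, $\Pi=x_1x_2x_3x_4$, and $|c|=\sum c_i$.
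2. $\mathfrak g$ is the space of $G$-invariant formal vector fields. By averaging, $M_f^\chi=0$ is equivalent to $\mathcal O^\chi=\mathfrak gf$.
3. For diagonal $G$, a *$\chi$-monomial* is a monomial in $\mathcal O^\chi$. For example, $\Pi$ is a $\chi$-monomial of weight $1+\varepsilon$.

### Reduction to weighted homogeneous equations

**Lemma 3.4.** *For every nonzero $\alpha\in M_f^\chi$ there is $\beta\in M_f^\chi$ with $\alpha\beta\ne0$. If $f$ and $\alpha$ are weighted homogeneous and $G$ preserves the weights, then $\beta$ can be chosen homogeneous with $\mathrm{wt}\,\alpha+\mathrm{wt}\,\beta=2-2\varepsilon$.*

*Proof.* The Hessian spans the socle of $M_f$, so it equals $\alpha\beta$ for some $\beta$. It transforms by $\chi^4\det^{-2}=\chi^2$. In the graded case it has weight $\sum(1-2q_i)=2-2\varepsilon$. Replace $\beta$ by its component of the required character and weight. ∎

**Proposition 3.5.** *Let $X$ be rational and Gorenstein. Then $X$ is rigid if and only if $M_f^\chi=0$. In that case there are coordinates in which $f$ is weighted homogeneous and $G$ is linear and preserves the weights.*

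*Proof.* If $M_f^\chi=0$, then $X$ is rigid by (F2). Conversely, rigidity gives $M_f^\chi\subset fM_f$. By (F3) the product of any two elements of $M_f^\chi$ is then zero, so $M_f^\chi=0$ by Lemma 3.4. In particular $f\in J(f)$.

By the equivariant splitting lemma, $f=Q(x')+h(x'')$. Here $Q$ is a nondegenerate quadratic form, $h$ has order at least $3$, and $G$ acts linearly on $x'$ and on $x''$. Give the variables $x'$ weight $\frac12$. Since $h\in J(h)$, averaging gives an invariant vector field $\xi$ in the variables $x''$ with $\xi h=h$.

By (F4), in some coordinates $h$ has an Euler field $E$ with weights $q_i<\frac12$. The partial derivatives $h_i$ form a regular sequence. Therefore $\xi-E$ is a combination of the fields $h_i\partial_j-h_j\partial_i$, which have positive weight $1-q_i-q_j$.

Thus $\xi$ preserves the weight filtration and acts as the scalar $\lambda$ on the graded piece of weight $\lambda$. Its $\lambda$-eigenspace is therefore $G$-stable and maps isomorphically onto that piece. So we can lift $\mathfrak m/\mathfrak m^2$ equivariantly to eigenfunctions of $\xi$. In the resulting coordinates $G$ is linear, $\xi$ is an Euler field commuting with $G$, and $\xi h=h$. ∎

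### The group is abelian

Suppose $X$ is rigid, rational and Gorenstein, and use the coordinates of Proposition 3.5. Freeness has three consequences.

* **(a)** No $g\ne1$ fixes a plane pointwise, because every plane meets $Y$ in positive dimension.
* **(b)** If $g\neq 1$ fixes a vector $v\ne0$, then $f(v)\neq0$, and hence $\chi(g)=1$.
* **(c)** The only possible involution in $G$ is $-1$. By (a) any other involution has determinant $-1$ and a fixed line, contrary to (b).

Also $\chi\ne1$, since $1\notin J(f)$. By (b) this gives $V^G=0$.

**Proposition 3.6.** *$G$ is abelian.*

*Proof.* Suppose not. Decompose $V$ into irreducible summands, each contained in a weight space. The commutator subgroup fixes all one-dimensional summands, so by (a) there is at most one. The dimensions are thus $4$, or $2+2$, or $3+1$.

In the first two cases $|G|$ is even. So $-1\in G$ by (c), and $f$ is an even function. By (F1) its quadratic part $Q$ is nonzero. The radical of $Q$ is $G$-stable, so it has dimension $0$ or $2$.

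*Case 1: $Q$ is nondegenerate.* Then $f=Q$ and $\det^2=\chi^4$, so $\chi$ takes the values $\pm1$. Let $\sigma$ be any element with $\chi(\sigma)=-1$. Then $\tau=\sqrt{-1}\,\sigma$ is orthogonal of determinant $-1$, so it has both $1$ and $-1$ as eigenvalues.

Hence $\sigma^4$ fixes a plane, and $\sigma^4=1$. By (c), $\sigma^2=-1$. So $\tau^2=1$, and one of $\pm\tau$ is a reflection.

For $g\in\ker\chi$ the same holds for $g\tau$. Therefore one of $\pm g$ is a product of two reflections and fixes a plane. This forces $g=\pm1$, and $G=\langle\sigma\rangle$ is abelian, a contradiction.

*Case 2: $V=V_1\oplus V_2$, where the plane $V_2$ is the radical of $Q$.* By (a), $G$ acts faithfully on each summand. The subgroup $G_0$ preserving both isotropic lines of $V_1$ is abelian, and so has index $2$. The determinant on $V_1$ equals $\chi$ on $G_0$ and $-\chi$ off $G_0$. So every $\sigma\notin G_0$ has determinant $-1$ on $V_2$.

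Since $G$ is not abelian, $G_0$ is not scalar on $V_2$, and $\sigma$ swaps its two eigenlines there. Thus $\sigma|_{V_2}$ has trace $0$ and eigenvalues $1,-1$. So $\sigma$ is an involution different from $-1$, contrary to (c).

*Case 3: $V=V_3\oplus L$.* Let $\nu$ be the character of $L$, and let $N=\ker\nu\ne1$. By (b), $f|_L$ is a nonzero multiple of some $w^k$. Hence $\chi=\nu^k$. The group $N$ acts on $V_3$ with determinant $1$, and freely by (a). So it is cyclic by (F5).

Since $G/N$ is cyclic and $G$ is not abelian, $N$ is not scalar on $V_3$. By Clifford's theorem it acts on suitable coordinates $x_1,x_2,x_3$ by three distinct faithful characters, whose product is trivial. Some $\sigma\in G$ of $3$-power order permutes the three axes cyclically. Put $\theta=\det(\sigma|_{V_3})$, so that $\sigma^3$ acts on $V_3$ as the scalar $\theta$.

As $f$ is irreducible, $h=f|_{V_3}$ is a nonzero $N$-invariant form, say of degree $e$. By (F1), $3/e+1/k>1$.

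The only $N$-invariant monomial of degree $2$ or $3$ is $x_1x_2x_3$. Indeed, invariance of $x_ix_j$ would make a character trivial, and invariance of $x_i^2x_j$ would make two characters equal. Invariance of $x_i^2$ or $x_i^3$ would give $|N|\le3$, leaving at most two faithful characters.

So if $e\le3$, then $h$ is a multiple of $x_1x_2x_3$ and $\chi(\sigma)=\theta$. Since $\chi(\sigma)=\theta\nu(\sigma)$, we get $\nu(\sigma)=1$.

Otherwise $(e,k)$ is $(4,2)$, $(4,3)$ or $(5,2)$. The relations $\theta\nu(\sigma)=\chi(\sigma)=\nu(\sigma)^k$ and $\chi(\sigma)^3=\theta^e$ give
$$\nu(\sigma)^{3k-e(k-1)}=1.$$
The exponent is $2$, $1$ or $1$, so again $\nu(\sigma)=1$.

In both cases $\sigma\in N$. This is impossible, because $N$ preserves the axes. ∎

### Semi-invariant monomials

In what follows $G$ is diagonal, and $f\in\mathcal O^\chi$ is weighted homogeneous with an isolated singularity and $\varepsilon>0$. The main step is to replace rigidity by the condition

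> **(L)** Every $\chi$-monomial has weight at least $1$.

**Lemma 3.7.** *Condition (L) implies $M_f^\chi=0$. The converse holds if, for every $i$, $f$ contains a monomial $x_i^{a_i}$ or $x_i^{a_i}x_j$ with $a_i\ge2$.*

*Proof.* If $M_f^\chi\ne0$, then by Lemma 3.4 it has a nonzero element of weight at most $1-\varepsilon$. This contradicts (L).

Conversely, let $\delta\ge0$ be the maximum of $q_i-\mathrm{wt}(m)$ over all $i$ and all monomials $m$ with the same character as $x_i$. Since $\mathcal O^\chi=\mathfrak gf$, every $\chi$-monomial has weight at least $1-\delta$. Choose $i$ and $m$ attaining $\delta$, and substitute $m$ for $x_i$ in $x_i^{a_i}$ or $x_i^{a_i}x_j$. The result is a $\chi$-monomial of weight $1-a_i\delta\le1-2\delta$. Hence $\delta=0$. ∎

**Lemma 3.8.** *Suppose $V^G=0$, and let $f,f'\in\mathcal O^\chi$ be isolated singularities with $M_f^\chi=M_{f'}^\chi=0$. Then $f$ and $f'$ differ by a $G$-equivariant change of coordinates.*

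*Proof.* The fields in $\mathfrak g$ vanish at the origin, and $\mathfrak gf=\mathfrak gf'=\mathcal O^\chi$. So in every jet space of $\mathcal O^\chi$, both $f$ and $f'$ have Zariski open orbits under the equivariant coordinate changes. These orbits must coincide. Now apply finite determinacy, whose usual proof becomes equivariant after averaging the vector fields. ∎

Let $\Lambda\subset\mathbb Z^4$ be the lattice of exponents of invariant Laurent monomials. The $\chi$-monomials are the $x^{u+\mathbf 1}$ with $u\in\Lambda$ and $u\ge-\mathbf 1$.

Take four $\chi$-monomials $m_i$ of weight $1$, with exponent matrix $A$ and rows $A_i$, where $\det A>0$. Put $u_i=A_i-\mathbf 1\in\Lambda$. Since $Aq=\mathbf 1$,
$$\det(u_1,\dots,u_4)=\det\big(A(I-q\mathbf 1^T)\big)=-\varepsilon\det A\neq0.$$
For $c\in\mathbb Q^4$ we have
$$u(c):=\sum c_iu_i=A^Tc-|c|\mathbf 1,\qquad \mathrm{wt}\,x^{u(c)+\mathbf 1}=1-(|c|-1)\varepsilon.\tag{1}$$
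The equality $G=G_A$ holds exactly when the $u_i$ generate $\Lambda$. In that case $|G|=\varepsilon\det A$.

**Proof of Theorem 3.2.** Write $F(y)=f_{A^T}(y)$. Its monomials are $y_j^{a_j}y_{\pi(j)}$, where $\pi(j)\to j$ is the arrow ending at $j$. The second factor is absent if there is no such arrow. The $c$-weighted order of $F$ is $\min_j(A^Tc)_j$. By Lemma 3.7 and (1), $M_f^\chi=0$ is equivalent to
$$\min_j(A^Tc)_j\le|c|-2\qquad\text{for all } c\in\mathbb Z^4\text{ with }|c|\ge2.\tag{2}$$

*Assume (2).* If $i\to j$ and $k\to l$ were disjoint arrows, then $c=e_i+e_k$ would violate (2). So there are none.

Taking $c=\mathbf 1$ shows that $F$ has a quadratic monomial, say $y_1^2$. The variable $y_1$ occurs in at most one other monomial, $y_1y_j^{a_j}$. Completing the square replaces that monomial by a multiple of $y_j^{2a_j}$. Thus $F\sim y_1^2+g(y_2,y_3,y_4)$, where $g$ has three terms. We claim:

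> **(T)** $F$ contains a square, and one of the following holds: $g$ has a quadratic term; or the cubic part of $g$ is nonzero and not a cube; or the cubic part is $y_k^3$, and $g$ has a term of weight at most $5$ when $y_k$ has weight $2$ and the other two variables have weight $1$.

Taking $c=(2,1,1,1)$ shows that $g$ has order at most $3$. The cube of a linear form involving two or more variables has at least four terms. So if the first two alternatives fail, the cubic part is some $y_k^3$.

Now take $c_1=3$, $c_k=2$ and the other entries $1$. By (2), $F$ has a monomial of weight at most $5$. Either it is a term of $g$, or it is $y_1y_j^2$ with $j\neq k$, in which case $g$ contains $y_j^4$. This proves (T).

In the three alternatives of (T), a general hyperplane section is Du Val of type $A$, $D$, $E$ respectively, by the standard recognition of Du Val points [KM, 4.25]. So (T) implies that $F$ is cDV.

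*Assume that $F$ is cDV and there are no disjoint arrows.* Suppose $c$ violates (2), and put $t=|c|\geq2$. Then $a_jc_j+c_{\pi(j)}\ge t-1$ for all $j$.

If $c_j\le0$, then $\pi(j)$ exists, $c_{\pi(j)}>0$, and $c_j+c_{\pi(j)}\ge t-1$. Two such indices $j$ would give two disjoint arrows. Exactly one such index would give $t\ge(t-1)+2$, since the remaining two entries of $c$ are positive. Hence all $c_j$ are positive, which contradicts (F6). ∎

The proof also shows that, when $\varepsilon>0$ and there are no disjoint arrows, $F$ is cDV if and only if (T) holds.

### Proof of Theorem 3.1

Let $X$ be rigid, rational and Gorenstein. By Propositions 3.5 and 3.6, we may assume that $G$ is diagonal, $f$ is weighted homogeneous, and $M_f^\chi=0$. Recall that $\chi\ne1$ and $V^G=0$.

**Step 1: some $x_ix_j$ with $i\neq j$ is a $\chi$-monomial.** Call it $xy$, and call the other variables $z,w$. Since $\Pi$ is a $\chi$-monomial, $zw$ is invariant. By (a), $G$ acts faithfully on the $(z,w)$-plane. Hence $G=\frac1n(a,p-a,1,-1)$ with $0<p<n$. Put $q=n-p$.

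Both $z^p$ and $w^q$ lie in $\mathcal O^\chi=\mathfrak gf\subset\mathfrak m^2$, so $p,q\ge2$. The Milnor algebra of $f'=xy+z^p+w^q$ has basis $z^iw^j$ with $i\le p-2$ and $j\le q-2$. Since $-q<i-j<p$, we never have $i-j\equiv p\bmod n$. Thus $M_{f'}^\chi=0$, and by Lemma 3.8 we may take $f=f'$.

The $x$-axis and the $y$-axis lie in $Y$. So the action is free if and only if $a$ and $p-a$ are coprime to $n$. This is family (0). The same computation, with $\varepsilon=1/p+1/q>0$, shows that all its members are rigid, rational and Gorenstein.

From now on assume that no $x_ix_j$ with $i\neq j$ is a $\chi$-monomial.

**Step 2: $f$ may be taken invertible, with $G=G_A$.** Since $Y$ is not singular along an axis, $f$ contains for each $i$ a monomial $x_i^{a_i}$ or $x_i^{a_i}x_j$. By our assumption $a_i\ge2$. So (L) holds by Lemma 3.7. In particular:

> **(P)** For $r\ge2$, a product of $r$ $\chi$-monomials of weight $1$ is never divisible by $\Pi^{r-1}$.

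Indeed, the quotient would be a $\chi$-monomial of weight $1-(r-1)\varepsilon$.

Consider all quadruples of $\chi$-monomials of weight $1$ of the form $m_i=x_i^{a_i}$ or $x_i^{a_i}x_j$, with $a_i\geq 2$. They need not occur in $f$. Their exponent matrices are strictly diagonally dominant, so $\det A>0$. Choose a quadruple with $\det A$ minimal.

For each $j$, the product $\prod_{i\ne j}m_i$ is divisible by $x_i^2$ for all $i\ne j$. By (P) it is not divisible by $x_j^2$. So at most one arrow ends at $j$, and $f_A=\sum m_i$ is invertible.

We claim that the $u_i$ generate $\Lambda$. Otherwise there is $c\ne0$ with $0\le c_i<1$ and $u(c)\in\Lambda$. Replacing each nonzero $c_i$ by $1-c_i$ gives another such vector. So we may assume that $t=|c|\le2$, and that all $c_i$ are positive if $t=2$.

By (1), each entry of $u(c)$ is an integer greater than $-2$. So $m=x^{u(c)+\mathbf 1}$ is a $\chi$-monomial, and (L) gives $t\le1$. If $t<1$, then (1) gives $u(c)\ge0$. This is impossible, because $x^{u(c)}$ has negative weight $-t\varepsilon$.

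Hence $t=1$, and $m=\prod m_i^{c_i}$ has weight $1$. At least two of the $c_i$ are positive, and $x_i$ divides $m$ whenever $c_i>0$.

If $m$ involved three or more variables, some product $mm_l$ would be divisible by $\Pi$, contrary to (P). So $m=x_i^rx_j^s$ with $c_i,c_j>0$ and, say, $r\ge s\ge1$. Let $k,l$ be the other two indices. Applying (P) to $mm_km_l$ gives $s=1$. Then $r\ge2$ by our assumption.

We may therefore replace $m_i$ by $m=x_i^rx_j$. This multiplies $\det A$ by $c_i<1$, contradicting minimality. The claim follows, and $G=G_A$.

By (L) and Lemma 3.7, $M_{f_A}^\chi=0$. By Lemma 3.8 we may take $f=f_A$.

**Step 3: freeness.** By Theorem 3.2 there are no disjoint arrows. This leaves five shapes, with transposes $F$ as follows.

| | $f$ | $F$ |
|---|---|---|
| I | $x^a+y^b+z^c+w^d$ | $x^a+y^b+z^c+w^d$ |
| II | $x^a+y^b+z^cw+w^d$ | $x^a+y^b+z^c+zw^d$ |
| III | $x^a+y^bz+z^cw+w^d$ | $x^a+y^b+yz^c+zw^d$ |
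| IV | $x^a+y^b+z^cw+zw^d$ | $x^a+y^b+z^cw+zw^d$ |
| V | $x^a+y^bz+z^cw+w^dy$ | $x^a+y^bw+yz^c+zw^d$ |

The $x_i$-axis lies in $Y$ exactly when an arrow starts at $i$, and every coordinate plane meets $Y\setminus0$. So $G_A$ acts freely if and only if no $g\ne1$ fixes such an axis, or a plane spanned by two of the remaining axes.

Write the characters of the variables additively. The character group of $G_A$ is generated by $x,y,z,w$, with the relations that each $m_i$ has character $x+y+z+w$. The character group of the subgroup fixing certain axes is obtained by setting those generators to zero.

For example, in shape II, setting $z=0$ gives $y=-x$, $w=ax$ and $(a+b)x=a(d-1)x=0$. This group has order $(a+b,a(d-1))$. The same elimination gives the following orders, listed after the axes that are fixed. The action is free exactly when all of them equal $1$.

* **I.** For each pair of axes, the gcd of the other two exponents.
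* **II.** $z$: $(a+b,a(d-1))$; $\ x,y$: $(c-1,d)$; $\ x,w$: $(b,c)$; $\ y,w$: $(a,c)$.
* **III.** $y$: $(a+d,a(c-1)-1)$; $\ z$: $(a+b,a(d-1))$; $\ x,w$: $(b-1,c)$.
* **IV.** $z$: $(a+b,a(d-1))$; $\ w$: $(a+b,a(c-1))$; $\ x,y$: $(c-1,d-1)$.
* **V.** $y$: $(a+d,a(c-1)-1)$; $\ z$: $(a+b,a(d-1)-1)$; $\ w$: $(a+c,a(b-1)-1)$.

Note that $(a+b,a(d-1))=1$ means $(a,b)=(a+b,d-1)=1$.

**Step 4: enumeration.** We combine these conditions with (T), working up to the symmetries of each shape.

*Shape I.* The exponents are pairwise coprime. By (T), three of them are $2,3,5$. This is row 1.

*Shape II.* Here $a,b,c$ are pairwise coprime, and $a=2$ or $c=2$.

* If $a=2$, then $b,c,d$ are odd and $g=y^b+z^c+zw^d$. Condition (T) requires either $b=3$ with $c=5$ or $d=3$, or else $c=3$ with $b=5$ or $d=3$. These are rows 2–5.
* If $c=2$, then $a,b$ are odd and $g\sim x^a+y^b+w^{2d}$. Condition (T) requires $a=3$, with $b=5$ or $d=2$. These are rows 6 and 7.

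*Shape III.* Here $a=2$ or $b=2$.

* If $a=2$, then $b,c$ are odd and $g=y^b+yz^c+zw^d$. Either $d=2$, or else $b=3$ with $c=3$ or $d\in\{3,4\}$. These are rows 8–11.
* If $b=2$, then $a$ is odd and $g\sim x^a+z^{2c}+zw^d$. Either $d=2$, or else $a=3$ with $c=2$ or $d\in\{3,4\}$. These are rows 12–15.

*Shape IV.* We may take $a=2$, $b$ odd and $c\le d$. Either $c=2$, or else $b=3$ and $c\in\{3,4\}$. These are rows 16–18.

*Shape V.* We have $a=2$, and one of $b,c,d$ equals $2$, say $d=2$. This is row 19.

In each row, substituting the fixed exponents into Step 3 gives the stated conditions, and $n=\varepsilon\det A$ gives the stated order.

Conversely, in each row the transpose satisfies (T). It is therefore cDV, and $\varepsilon>0$ by (F6) and (F1). The action is free by Step 3. So $X$ is rational and Gorenstein by (F1), and rigid by Theorem 3.2 and (F2).

Finally, $G_A$ is cyclic. In shapes II–V the character $z$ is faithful. In row 1 the character $w$ is faithful, because $2,3,5$ are pairwise coprime. ∎

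**Proof of Corollary 3.3.** The first sentence follows from Theorem 3.1. In each family the order of the local fundamental group is unbounded. The universal cover $Y$ is singular, so $X$ is not a quotient singularity. An isolated toric Gorenstein three-fold singularity given by an $N$-gon has $\dim T^1=N-3$ [A], so a rigid one is a quotient singularity. Hence $X$ is not toric. ∎

**Example 1.** Row 6 with $k=4$ is
$$X=\{x^3+y^5+z^2w+w^4=0\}\big/\tfrac1{19}(2,5,7,11),\qquad\chi=6.$$
Its rigidity can be checked directly. A basis of $M_f$ consists of the products of $x^iy^j$ ($i\le1$, $j\le3$) with $1,w,w^2,w^3,z$. The first factors have characters $0,2,5,7,10,12,15,17$. To reach $6$ modulo $19$, one of them would have to be $6$, $14$, $3$, $11$ or $18$. So $M_f^\chi=0$. Here $Y$ has multiplicity $3$, so the cover of a rigid singularity need not be cDV.

**Example 2.** For $f=x^2+y^3+z^7+w^{11}$, the group $G_A\cong\mathbb Z_{31}$ acts freely and $X$ is rational Gorenstein. The vector $c=(3,2,1,1)$ violates (2). By (1) it gives the $\chi$-monomial $zw^5$, which is a nontrivial deformation of $X$.

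## 4. Mirror symmetry perspective

Formula (1) explains why the transpose appears. A primitive vector $c$ of positive integers defines a weighted blow-up for $\{f_{A^T}=0\}$. The Laurent monomial $x^{u(c)+\mathbf 1}$ is a polynomial exactly when $c$ fails Reid's inequality for terminal singularities. So semi-invariant monomials of low weight on one side correspond to obstructions to terminality on the other. The passage from $c_i$ to $1-c_i$ in Step 2 is the familiar comparison of the ages of a group element and its inverse.

The idea of pairing $f_A$ and its maximal symmetry group with a cDV transpose is not new. Lekili–Ueda [LU] and Evans–Lekili [EL] use an extension of $G_A$ to compute the symplectic cohomology of Milnor fibres through matrix factorizations. In their cDV examples the second Hochschild cohomology vanishes (see also [FY]), which is closely related to the "if" direction of Theorem 3.2. The proof above uses none of these results.

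Invertible normal forms also arise for equivariantly stable *invariant* germs, that is, for $\chi=1$ [P, NF]. Our setting is different, since $\chi=\det$ is nontrivial and the presence of the $\chi$-monomial $\Pi$ drives the classification.

## 5. Discussion

All singularities of Theorem 3.1 meet the hypotheses of [XY] and have trivial mini-versal deformation. The proposal of [C3] therefore applies to them, and gives twenty infinite families of non-toric candidates for 4d $\mathcal N=2$ theories with no Coulomb branch. This physical interpretation remains a conjecture, and nothing above depends on it.

The classification is complete for singularities whose local universal cover is smooth or a hypersurface. Covers of higher codimension are not treated here. The next case is that of complete intersections of two equations in $\mathbb C^5$.
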